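\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
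\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Crystalline Galois representations and the monodromy of Kummer twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Morse function on a smooth projective variety over a number field. For all but finitely many Kummer characters of $f$, and a suitable prime $p$ dividing the order, we determine the connected projective monodromy group of the twisted $p$-adic cohomology. It is reductive, it does not depend on the character, and it is already attained on the inertia group at any place above $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F\subset\Qb\subset\C$ be a number field, and let $X$ be a smooth projective geometrically connected variety of dimension $d\geq 1$ over $F$.

\subsection{The main theorem}

At a place of good reduction above $p$, the $p$-adic cohomology of $X$ is a crystalline representation. Bhatt and Scholze \cite{BS} showed that a lattice in such a representation is the same thing as a prismatic $F$-crystal. How much of the geometry does this local object remember? Often it remembers very little. An elliptic curve without complex multiplication can have a formal group with complex multiplication, and at an ordinary place its Tate module is always reducible. The global representation should remember much more, but even its semisimplicity is unknown in general. We show that both difficulties disappear after a twist by a character of large order.

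\begin{definition}[Morse functions and Kummer twists]
A nonconstant $f\in F(X)$ is a \emph{Morse function} if the support $D$ of $\mathrm{div}(f)$ has simple normal crossings and the critical points of $f$ on $U=X-D$ are nondegenerate. Let $N$ be the number of these critical points, and let $U_n\to U$ be the $\mu_n$-cover $y^n=f$. For a faithful character $\chi:\mu_n(\Qb)\to\Qb_p^\times$, the \emph{Kummer twist} $V_\chi$ is the $\chi$-eigenspace of $H^d(U_{n,\Qb},\Qb_p)$.
\end{definition}

Every $X$ has Morse functions, for instance those given by Lefschetz pencils. For large $n$, the twist $V_\chi$ is an $N$-dimensional representation of $\Gal(\Qb/F(\mu_n))$, pure of weight $d$. We assume $N\geq1$.

The integrals $\int f^s\omega$ satisfy a system of difference equations in $s$ of rank $N$. Its projective difference Galois group contains a natural reductive subgroup $G_0\subset\PGL_N$, which has the same derived Lie algebra (Construction~\ref{Group}). This subgroup depends only on the geometry of $(X,f)$.

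\begin{theorem}[Theorem~\ref{Main}]\label{MainIntro}
Let $f$ be a Morse function on $X$. There is a constant $q_0$ with the following property. Suppose that the order $n$ of $\chi$ is divisible by a prime power $p^m\geq q_0$, and let $v$ be any place of $F(\mu_n)$ above $p$. Then:
\begin{enumerate}
\item The $p$-adic representation $V_\chi$ of $\Gal(\Qb/F(\mu_n))$ is semisimple.
\item The Zariski closure of its image in $\PGL(V_\chi)$ has identity component conjugate to $G_0$.
\item It is potentially crystalline at $v$, and the Zariski closure of the image of the inertia group at $v$ in $\PGL(V_\chi)$ has the same identity component.
\end{enumerate}
\end{theorem}

All but finitely many $n$ have such a prime power divisor, since $m=1$ is allowed. We assume nothing about the reduction of $X$ at $p$, the genericity of $f$, or the size of the monodromy of $f$. The theorem answers the opening question for these motives.

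\begin{corollary}[Full faithfulness of the prismatic realization]
In the situation of Theorem~\ref{MainIntro}, let $V_1,V_2$ be subquotients of tensor powers of $\End(V_\chi)$. Let $K$ be a finite extension of $F(\mu_n)_v$ over which they are crystalline. Then every $\Qb_p$-linear morphism between the associated prismatic $F$-crystals on $\mathcal O_K$, taken up to isogeny, comes from a map $V_1\to V_2$ that commutes with an open subgroup of $\Gal(\Qb/F(\mu_n))$.
\end{corollary}

Indeed, by \cite[Theorem 1.2]{BS} such a morphism is a map of local Galois representations, so parts (2) and (3) apply. In concrete cases one can compute $G_0$, and then pass to other coefficient primes.

\begin{corollary}[Corollary~\ref{Lefschetz}]
Let $f$ come from a Lefschetz pencil with smooth members at $0,\infty$ and nonzero vanishing cycles. Assume that the ratios $c_i/c_j$ $(i\neq j)$ of its critical values are pairwise distinct modulo roots of unity. Then for all large $n$ and every prime $\ell$, the algebraic monodromy groups of the $\ell$-adic Kummer twists of order $n$ contain $\mathrm{SL}_N$.
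\end{corollary}

The proof of Theorem~\ref{MainIntro} starts from the fact that the exponents $s=a/n$ are $p$-adically large. The stationary phase expansions of $\int f^s\omega$ usually diverge over $\C$, but they converge $p$-adically at these exponents, and they compute the filtered $\varphi$-module of $V_\chi$ (\S\ref{sec:Local}). Its Frobenius is scalar. It carries one filtration for each $p$-adic conjugate of $\chi$. A subrepresentation must meet a positive proportion of these filtrations in special position, by weak admissibility. The main step (\S\ref{sec:Zero} and \S\ref{ss:Lower}) shows that this happens only when the difference equation forces it. It rests on a zero estimate that is uniform in $p$ and $m$, and on the positivity of Hodge bundles (\S\ref{sec:Hodge}).

\begin{remark}[What is not proved]
The constant $q_0$ is ineffective. For a general Morse function, we obtain semisimplicity only for the coefficient primes $p$ in the theorem. The Galois invariant tensors are shown to come from summands of perverse sheaves, and we do not prove that they are algebraic. The method says nothing about the untwisted cohomology of $X$.
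\end{remark}

\subsection{Relation to convolution groups and wild covers}

The Mellin transform and its Tannakian formalism are due to Loeser--Sabbah \cite{LoS}, Gabber--Loeser \cite{GL} and Katz \cite{Katz}. Katz proves that, over finite fields, the Frobenius classes of the twists equidistribute in the convolution group. Theorem~\ref{MainIntro} concerns each individual twist over a number field. It is an analogue of the specialization theorems of Serre \cite[\S10.6]{Serre} and Cadoret--Tamagawa \cite{CT}, with torsion characters in place of rational points. For superelliptic curves, Zarhin \cite{Zarhin} determined the endomorphism algebras of the Jacobians under hypotheses on the Galois group of the defining polynomial.

For curves, it is well known that the stable reduction of a wild Kummer cover acquires Artin--Schreier components near the zeroes of $\dd f/f$; see \cite{CM,LM,Lepage}. Coleman \cite{Coleman} used this to compute the Weil group action on the cohomology of Fermat curves (see also \cite{Kashio}), where the twists have rank one. Our local computation follows this idea, with the Hyodo--Kato cohomology of Colmez--Nizio{\l} \cite{CN1,CN2} in place of an integral model. A formal stationary phase formula for the Mellin transform is proved in \cite{Garcia}, and the degree computation in \S\ref{sec:Hodge} is of the kind made in \cite{DS}.

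Chen \cite{Chen} showed that generic filtrations give crystalline representations with large monodromy. Lawrence--Venkatesh \cite{LV} and Lawrence--Sawin \cite{LS} exclude subrepresentations by showing that Hodge filtrations are in general position as a variety moves. We use the same principle, but the variety stays fixed and the filtrations move with the embedding of the coefficient field.

\section{The Mellin transform and its expansion at infinity}

This section is algebraic. We attach a filtered difference module to $f$, expand it at $s=\infty$, and define the group $G_0$.

\begin{notation}[Standing reductions]\label{Reductions}
Write $\mathrm{div}(f)=\sum e_jD_j$ and $\alpha=\dd f/f$. Let $z_1,\dots,z_N$ be the critical points, $c_i=f(z_i)$, and $\Gamma\subset\Qb^\times$ the group generated by the $c_i$. We enlarge $F$ whenever convenient, which does not affect Theorem~\ref{MainIntro}.

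The cover $y^{ne}=f^e$ is induced from $U_n$. So a twist of order $n$ for $f$ is a twist of order $ne$ for $f^e$. Replacing $f$ by a power, we assume from now on that \emph{$\Gamma$ is torsion free}. The group $G_0$ is defined after this replacement.
\end{notation}

\begin{construction}[Twisted de Rham cohomology]
Call an element $s$ of a field containing $F$ \emph{regular} if $se_j\notin\Z$ for all $j$, and put $H(s)=H^d(U,(\Omega^\bullet,\dd+s\alpha))$. A \emph{chamber} is a connected component $J$ of the set of regular numbers in $(0,1)$, and $|J|$ denotes its length. The divisor $A_J=\sum\lfloor se_j\rfloor D_j$ does not depend on $s\in J$. Set
\[ M_J=H^d\big(X,(\Omega^\bullet_X(\log D)(A_J)[\hbar],\ \hbar\,\dd+\alpha)\big), \]
and let $\Fil_J$ be the filtration induced by the degree of forms.
\end{construction}

\begin{lemma}\label{Free}
The $F[\hbar]$-module $M_J$ is free of rank $N$, and $\Fil_J$ is a filtration by direct summands. For regular $s$, the fibre at $\hbar=1/s$ is $H(s)$, and the twisted cohomology vanishes in the other degrees. For $s=a/n\in J$, multiplication by $y^a$ identifies this filtered fibre with an eigenspace of $H^d_{\mathrm{dR}}(U_n)$ and its Hodge filtration. This eigenspace is pure of weight $d$.
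\end{lemma}

\begin{proof}
For regular $s$, no residue is an integer. So the logarithmic complex computes both the cohomology and the compactly supported cohomology of $U$ \cite{DeEq}. We pass between $\hbar\,\dd+\alpha$ and $\dd+s\alpha$ by rescaling forms, leaving top degree unchanged. For rational $s\in J$ the residues lie in $(0,1)$. The Hodge spectral sequence then degenerates and gives the Hodge filtration \cite[\S3]{EV}. Purity follows from $H_c=H$.

The section $\alpha$ of $\Omega^1_X(\log D)$ has nonzero residues, so it vanishes only at the $z_i$, and there simply. Hence at $\hbar=0$ our complex is a Koszul complex, with cohomology $\bigoplus_i\Omega^d_X|_{z_i}$ in degree $d$. By semicontinuity, the cohomology is concentrated in degree $d$ for all but finitely many $\hbar$. Degeneration at one such value gives $H^b(X,\Omega^a_X(\log D)(A_J))=0$ for $a+b\neq d$. The remaining claims follow.
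\end{proof}

\begin{construction}[The Mellin transform]\label{Mellin}
Let $s=1/\hbar$ be an indeterminate, and let $\cM=H(s)$ over $\Qb(s)$. It carries all the filtrations $\Fil_J$. It is a \emph{difference module}: the operator $S\omega(s)=f\omega(s+1)$ is bijective and semilinear for $s\mapsto s+1$. For $\gamma\in\Qb^\times$, let $\delta_\gamma$ be the rank one difference module with a basis $e$ such that $Se=\gamma e$. We call these modules \emph{punctual}.

Put $\cT_k=(\cM\otimes\cM^\vee)^{\otimes k}$, with the induced filtrations. By Poincar\'e duality and the K\"unneth formula, $\cT_k$ is the Mellin transform of the Morse function
\[ f_k=\prod_{i=1}^k f(x_i)/f(x_i') \]
on $X^{2k}$, with filtrations shifted by $kd$. A \emph{filtered summand} of $\cT_k$ is the image of an idempotent that commutes with $S$ and preserves every $\Fil_J$.
\end{construction}

Call a power series $g\in F[[x_1,\dots,x_r]]$ \emph{globally bounded} if $Mg(Mx)$ has integral coefficients for some integer $M\geq1$. Such series form a ring, whose units are the elements with nonzero constant term. It contains the algebraic power series, by Eisenstein's theorem.

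\begin{construction}[The stationary phase expansion]\label{Expansion}
By the Morse lemma, there are \'etale coordinates $x_1,\dots,x_d$ at $z_i$ in which $f=c_i(1+Q)$, where $Q=\sum x_j^2$. Define a linear form $\langle-\rangle:F[[x]]\to F[[\hbar]]$ that kills the monomials with an odd exponent and satisfies
\[ \langle x^{2k}\rangle=\frac{(-1)^{|k|}\prod_j(1/2)_{k_j}}{(s+1+d/2)_{|k|}}\in(\hbar/2)^{|k|}\,\Z[[\hbar/2]]. \]
Here $(u)_r=u(u+1)\cdots(u+r-1)$. For a polynomial $g$ and real $s>0$, Dirichlet's integral shows that $\langle g\rangle$ is the mean of $g(\sqrt{-1}\,x)$ on the real unit ball with weight $(1-|x|^2)^s$. By Stokes' formula, $g\,\dd x\mapsto\langle g\rangle$ therefore kills $(\hbar\,\dd+\alpha)((1+Q)\eta)$ for polynomial $(d-1)$-forms $\eta$. By continuity it kills all exact forms.

Fix an affine open $U'\subset U$ containing the $z_i$. On $U'$, a class $\omega\in M_J$ is represented by a top form that is polynomial in $\hbar$. Write this form as $g_i\,\dd x$ at $z_i$, and put
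\[ I(\omega)=(\langle g_1\rangle,\dots,\langle g_N\rangle)\in F[[\hbar]]^N. \]
Modulo $\hbar$ this is evaluation at the $z_i$, which is bijective. So in a basis of $M_J$, the map $I$ is a matrix $I_J(\hbar)\in\mathrm{GL}_N(F[[\hbar]])$. Both $I_J$ and $I_J^{-1}$ have globally bounded entries. The induced isomorphism $\cM\otimes\Qb((\hbar))\simeq\Qb((\hbar))^N$ does not depend on $J$. The integral description gives
\begin{equation}\label{Shift}
I(S\omega)(s)=\frac{s+1}{s+1+d/2}\,\mathrm{diag}(c_1,\dots,c_N)\,I(\omega)(s+1).
\end{equation}
\end{construction}

\begin{construction}[The groups $G$ and $G_0$]\label{Group}
Give the $i$-th basis vector of $\Qb^N$ the degree $c_i\in\Gamma$, and put $E_k=\End(\Qb^N)^{\otimes k}$. The scalar factor in \eqref{Shift} cancels on $\cT_k$. So $I$ identifies $\cT_k\otimes\Qb((\hbar))$ with $E_k((\hbar))$, and $S$ acts on constant vectors of degree $\gamma$ as multiplication by $\gamma$.

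The equation $u(s+1)=\gamma u(s)$ has no nonzero solutions in $\Qb((\hbar))$, except for the constants when $\gamma=1$. Hence
\[ W(\cN)=\bigoplus_{\gamma\in\Gamma}\ker\big(S-\gamma\mid\cN\otimes\Qb((\hbar))\big) \]
is a fibre functor on the Tannakian category generated by $\cT_1$, and $W(\cT_k)=E_k$. Let $G\subset\PGL_N$ be its automorphism group. Submodules of $\cT_k$ correspond to $G$-stable subspaces of $E_k$, and these subspaces are graded.

Let $P_k\subset E_k$ correspond to the sum of the punctual submodules. We define $G_0\subset\PGL_N$ as the subgroup that fixes every $P_k$ pointwise.
\end{construction}

\begin{lemma}[Specializing summands]\label{Specialize}
An endomorphism of the difference module $\cT_k$ has no pole at a regular $s_0\in\Qb$, relative to the lattice given by $M_J$.
\end{lemma}

\begin{proof}
Over the local ring at $s_0$, the logarithmic complex is still quasi-isomorphic to the twisted de Rham complex of $U$. So $S$ identifies the localizations of $M_J$ at $s_0+1$ and $s_0$. The set of regular poles is thus finite and invariant under translation by $1$. Hence it is empty.
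\end{proof}

\begin{lemma}[Independence of expansions]\label{Independence}
Let $\cN\subset\cT_k$ be a simple submodule and $0\neq\lambda\in\cN^\vee$. Then $w\mapsto\lambda(I^{-1}w)$ is an injective map $W(\cN)\to\Qb((\hbar))$.
\end{lemma}

\begin{proof}
Let $w=\sum w_\gamma$ be a nonzero vector, written as a sum of nonzero graded components. Evaluation at $I^{-1}w_\gamma$ is a nonzero map of difference modules $\cN^\vee\otimes\delta_\gamma\to\Qb((\hbar))$, so it is injective. The simple modules $\cN^\vee\otimes\delta_\gamma$ have pairwise nonisomorphic determinants, because $\Gamma$ is torsion free. Their images are therefore independent, and $\sum_\gamma\lambda(I^{-1}w_\gamma)\neq0$.
\end{proof}

\section{Hodge filtrations on the Mellin transform}\label{sec:Hodge}

A local Galois group can only detect a factor of $G$ on which the Hodge filtration is nontrivial. Here we show that every factor has this property.

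\begin{proposition}[Semisimplicity and positivity]\label{Positivity}
The module $\cT_k$ is a direct sum of simple difference modules, compatibly with all the filtrations $\Fil_J$. Let $\cN\subset\cT_k$ be a simple submodule. If the filtrations induced on $\cN$ by the $\Fil_J$ all have the same single jump, then $\cN$ is punctual.
\end{proposition}

\begin{proof}
By Construction~\ref{Mellin}, it suffices to prove this for the Mellin transform $\cM$ of an arbitrary Morse function. We first work over $\C$.

Let $\mathcal Q$ be a regular holonomic $\mathcal D$-module on $\Gm$, with coordinate $t$. Let $\cM(\mathcal Q)$ be the middle de Rham cohomology of $\mathcal Q\otimes t^s$ over $\C(s)$. It is the localization of $\mathcal Q$ at the nonzero polynomials in $t\partial_t$ \cite{LoS}. Thus $\cM(-)$ is exact, kills precisely the lisse modules, and sends distinct simple nonlisse modules to distinct simple modules. Simple modules supported at a point go to punctual modules. For all but finitely many $s\in\Q/\Z$, the cohomology of $\mathcal Q\otimes t^s$ lies in the middle degree and agrees with the compactly supported cohomology.

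Take $\mathcal Q=\mathcal H^0f_+\mathcal O_U$. The Leray spectral sequence gives $\cM_\C=\cM(\mathcal Q)$. The module $\mathcal Q$ underlies a mixed Hodge module \cite{Saito}. For almost all $s\in\Q/\Z$, it computes the Hodge filtration on $H(s)$, and $\mathrm{gr}^W_w\mathcal Q$ contributes in weight $w$. By the purity in Lemma~\ref{Free}, we may replace $\mathcal Q$ by $\mathrm{gr}^W_d\mathcal Q$.

Decompose by strict support and apply \cite[Proposition 1.13]{DeFin}. This writes the filtered module $\mathcal Q$ as $\bigoplus_i\mathcal Q_i\otimes H_i$, where the $H_i$ are filtered vector spaces and the $\mathcal Q_i$ are distinct simple modules. Each $\mathcal Q_i$ is either supported at a point, or is the intermediate extension of an irreducible polarizable complex variation of Hodge structure. Splitting the filtrations on the $H_i$ decomposes $\cM_\C$ into simple modules. This decomposition is compatible with $\Fil_J$ at infinitely many $s\in J$, and hence identically. Moreover, a simple submodule has the form $\cM(\mathcal Q_i)\otimes L$ for a line $L\subset H_i$. Its filtrations are those of $\cM(\mathcal Q_i)$, up to a shift independent of $J$.

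Now let $\mathcal Q_i$ be nonlisse and come from a variation $\cV$, with largest and smallest Hodge indices $b$ and $b'$. We show that $b+1$ and $b'$ both occur as jumps, for suitable $s$. Let $\mathcal E_s$ be the extension of $\Fil^b(\cV\otimes t^s)$ to $\mathbf P^1$ inside the Deligne lattice with residues in $(-1,0]$. By Zucker's theory \cite{Zucker,Saito}, the step $\Fil^{b+1}$ of the twisted cohomology is $H^0(\mathbf P^1,\mathcal E_s\otimes\Omega^1)$. The Chern--Weil formula \cite{Peters,Simpson} reads
\[ \deg\mathcal E_s=\kappa+\sum|r|. \]
Here $r$ runs through the local exponents of $\mathcal E_s$ at all punctures, and $\kappa$ is the curvature integral of $\Fil^b\cV$ for the Hodge metric. We have $\kappa\geq0$, with equality only if $\Fil^b\cV$ is flat.

As $s$ runs through $(0,1)$, each $|r|$ at $0$ or $\infty$ has mean $1/2$, and the other terms are constant. The Euler characteristic of $\mathcal E_s\otimes\Omega^1$ is $\deg\mathcal E_s-\mathrm{rk}\,\mathcal E_s$. Its mean is therefore $\kappa+\sum'|r|$, where the sum is over the punctures in $\Gm$. This number is positive. Indeed, if $\kappa=0$, then $\cV=\Fil^b\cV$ is unitary, and it has a nonzero exponent in $\Gm$ because $\mathcal Q_i$ is not lisse. So $b+1$ is a jump for all rational $s$ in some interval. Applying this to $\cV^\vee$ and using duality, we find that $b'$ is a jump on some interval. Since $b'\leq b$, the second assertion follows.

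Finally, the filtered endomorphisms of $\cM$ form a finite dimensional $\Qb$-algebra whose formation commutes with extension to $\C$. By the Krull--Schmidt theorem, a complete system of primitive idempotents gives the required decomposition over $\Qb$.
\end{proof}

\begin{corollary}\label{TwoJumps}
If $\cN$ is a simple filtered summand of $\cT_k$ of rank $r>1$, then some $\Fil_J$ has at least two jumps on $\cN$.
\end{corollary}

\begin{proof}
Otherwise $\cN\otimes\cN^\vee\subset\cT_{2k}$ has the single jump $0$ in every chamber, so it is a sum of modules $\delta_\gamma$ with $\gamma\in\Gamma$. Each of these gives an isomorphism $\cN\otimes\delta_\gamma\simeq\cN$. Taking determinants gives $\gamma^r=1$, so $\gamma=1$. Then $\cN$ has $r^2$ independent endomorphisms, contrary to Schur's lemma.
\end{proof}

\begin{corollary}\label{Connected}
The group $G$ is connected and reductive. Writing $G'$ for its derived group, we have $G'\subset G_0\subset G$.
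\end{corollary}

\begin{proof}
The faithful representation $E_1$ is semisimple, so $G$ is reductive. Its component group is cyclic \cite[Proposition 1.20]{vPS}. A character of finite order corresponds to a rank one module $Se=u(s)e$ with a trivial tensor power. The divisor of $u$ then has degree zero on each $\Z$-orbit, so the module is $\delta_\zeta$ for a root of unity $\zeta$. As $\zeta\in\Gamma$, we get $\zeta=1$. Hence $G$ is connected.

The group $G'$ fixes $P_k$, which is a sum of characters. A reductive subgroup of $\PGL_N$ is the pointwise stabilizer of its invariants in the spaces $E_k$. Since $E_k^G\subset P_k$, we get $G_0\subset G$.
\end{proof}

\section{From stationary phase to filtered $\varphi$-modules}\label{sec:Local}

We now compute Fontaine's module of $V_\chi$ by restricting cohomology classes to small polydiscs around the critical points.

\begin{notation}
Write $n=p^mn'$ with $p\nmid n'$. Fix an embedding $\Qb\subset\Qb_p$ inducing $v$, and let $F_v$ be the closure of $F$. Put $G_{\Q_p}=\Gal(\Qb_p/\Q_p)$. For $\sigma\in G_{\Q_p}$, define $0<a(\sigma)<n$ by $\sigma(\chi(\zeta))=\zeta^{a(\sigma)}$. This integer is prime to $n$.

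As $\Gamma$ is free, we can choose a homomorphism $t:\Gamma\to\Qb^\times$ with $t(\gamma)^n=\gamma$. It acts on every $\Gamma$-graded vector space. From now on we extend scalars to $\Qb_p$ in $E_k$, $G$ and the related objects.
\end{notation}

We use the following facts from \cite[Theorem 1.3 and \S1.1.2]{CN1} and \cite[\S1.2]{CN2}. A smooth dagger variety $Y$ over $\C_p$ that is affinoid or proper has functorial Hyodo--Kato cohomology groups. These are finite dimensional $\Q_p^{\mathrm{ur}}$-vector spaces with a Frobenius and a monodromy operator, and there is a functorial isomorphism $H^i_{\mathrm{HK}}(Y)\otimes\C_p\simeq H^i_{\mathrm{dR}}(Y)$. If $Y$ is proper and defined over a finite extension of $\Q_p$, then $H^i_{\mathrm{HK}}(Y)$ with the Hodge filtration is $D_{\mathrm{pst}}(H^i(Y,\Q_p))$.

The module $D_{\mathrm{pst}}(V_\chi)$ is free over $\Q_p^{\mathrm{ur}}\otimes_{\Q_p}\Qb_p$. Its \emph{$\sigma$-component} is the filtered $\C_p$-vector space obtained by base change along $1\otimes\sigma$.

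\begin{proposition}[The filtered $\varphi$-module of a twist]\label{Local}
There is a constant $q_1$ such that the following holds for $p^m\geq q_1$. The series $I_J^{\pm1}$ converge for $|\hbar|\leq|p^m|$. The representation $V_\chi$ is potentially crystalline at $v$, and there is an isomorphism of $\varphi$-modules
\[ D_{\mathrm{pst}}(V_\chi)\simeq D_0^{\oplus N} \]
with $D_0$ of rank one. If $a=a(\sigma)$ and $a/n\in J$, the resulting filtration on the $\sigma$-component $\C_p^N$ is
\begin{equation}\label{Filtration}
\Fil_\sigma=t^a\,I_J(n/a)\big(\Fil_J|_{\hbar=n/a}\big).
\end{equation}
\end{proposition}

\begin{proof}
The charts of Construction~\ref{Expansion} are globally bounded. So they define maps $B\to U'$ from the closed dagger polydisc $B$ of radius $\rho$. For almost all $p$ we may take any $\rho<1$ in $p^\Q$, and for the other primes we fix a small $\rho<1$. Thus for large $p^m$ we can arrange
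\[ |p^m|<|2|\rho^2. \]
We may also assume that the series $I_J^{\pm1}$ converge as stated, and that $a/n$ is regular whenever $a$ is prime to $n$. Let $Y\to B$ be the cover $y_0^n=1+Q$. Setting $y=t(c_i)y_0$ gives $\mu_n$-equivariant maps $\iota_i:Y\to U_n$ for $1\leq i\leq N$. Their source is the same for all $i$.

Let $a$ be prime to $n$, and put $s=a/n$. The $\zeta^a$-eigenspace of $H^d_{\mathrm{dR}}(Y)$ is the quotient of $\mathcal O(B)$ by the images of the operators $\nabla_j=\partial_j+2sx_j/(1+Q)$. Let $g$ converge on the polydisc of radius $\rho'$, where $\rho<\rho'<1$. Write $g=g(0)+\sum x_jh_j$ with $|h_j|\leq|g|/\rho'$, and put $g_j=(1+Q)h_j/2s$. Then
\[ \Big|g-g(0)-\sum\nabla_jg_j\Big|=\Big|\sum\partial_jg_j\Big|\leq\frac{|g|}{|2s|\rho'^2}. \]
Since $|2s|\rho^2>1$, iteration shows that $y_0^a\,\dd x$ spans the eigenspace. We also have $|\langle x^{2k}\rangle|\leq|2s|^{-|k|}$. So $\langle-\rangle$ converges on $\mathcal O(B)$ at $\hbar=1/s$, and it kills the exact forms by continuity. Hence the eigenspace is a line, and the class of $gy_0^a\,\dd x$ is $\langle g\rangle y_0^a\,\dd x$. It follows that
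\[ (\iota_i^*)_i:H(a/n)\otimes\C_p\to\C_p^N \]
is the invertible matrix $t^aI_J(n/a)$.

Choose an equivariant smooth projective compactification $X_n$ of $U_n$ with simple normal crossings boundary. On the $\chi$-part, cohomology and compactly supported cohomology of $U_n$ agree. So $V_\chi$ is the $\chi$-part of the image of $H^d_c(U_n)$ in $H^d(X_n)$. By weights, this image is the kernel of restriction to the boundary components. The same holds in de Rham cohomology, compatibly with filtrations. Thus $D_{\mathrm{pst}}(V_\chi)$ is the corresponding kernel in $H^d_{\mathrm{HK}}(X_n)\otimes_{\Q_p}\Qb_p$.

Let $D_0$ be the $\chi$-part of $H^d_{\mathrm{HK}}(Y)\otimes_{\Q_p}\Qb_p$. By the previous computation it has rank one, and the $\iota_i$ induce a map $D_{\mathrm{pst}}(V_\chi)\to D_0^{\oplus N}$ that is bijective on every $\sigma$-component. This gives the isomorphism and \eqref{Filtration}. The monodromy operator is nilpotent and preserves each copy of $D_0$, so it vanishes.
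\end{proof}

\begin{construction}[The local monodromy group]\label{LocalGroup}
Consider the Tannakian category generated by $\End(V_\chi)$, where we allow restriction to open subgroups of the decomposition group at $v$. By Proposition~\ref{Local}, all its objects have trivial $\varphi$-modules. So $D_{\mathrm{pst}}(-)^{\varphi=1}$ is a fibre functor, and it sends $\End(V_\chi)^{\otimes k}$ to $E_k$. Let $H\subset\PGL_N$ be its automorphism group.

Any two fibre functors over $\Qb_p$ are isomorphic. We can therefore choose a basis of $V_\chi$ in which $H$ is the connected projective monodromy group of the decomposition group. The inertia group gives the same connected group. Indeed, an unramified object has trivial $\varphi$-module over $\Q_p^{\mathrm{ur}}$ only if its Frobenius has finite order.

For a subspace $W\subset E_k$, let $\deg_\sigma W$ be the sum of the jumps of the filtration that $\Fil_\sigma$ induces on $\sigma(W)$. Every $W$ defines a sub-$\varphi$-module of slope zero. So weak admissibility \cite{Fontaine} says that
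\begin{equation}\label{WA}
\int_{G_{\Q_p}}\deg_\sigma W\ \dd\sigma\leq0,\quad\text{with equality if $W$ is $H$-stable.}
\end{equation}
\end{construction}

\begin{remark}\label{Compatible}
Let $\cN$ be a filtered summand of $\cT_k$. By Lemma~\ref{Specialize}, its idempotent specializes at $\hbar=n/a$. The matrix $t^aI_J(n/a)$ conjugates this specialization to the corresponding graded idempotent of $E_k$. So $\Fil_\sigma$ is compatible with the latter idempotent, and its jumps on $W(\cN)$ are those of $\Fil_J$ on $\cN$. This holds for all $k$ once $p^m\geq q_1$.
\end{remark}

\begin{corollary}[Mean degree of a summand]\label{Mean}
Every filtered summand $\cN$ of $\cT_k$ satisfies $\sum_J|J|\deg(\cN,\Fil_J)\leq0$.
\end{corollary}

\begin{proof}
The assertion does not involve $p$. So we may choose $p$ to split completely in a field of definition of $W=W(\cN)$, and take $n=p^m$. Then $\sigma(W)=W$ for all $\sigma$. By Remark~\ref{Compatible}, we have $\deg_\sigma W=\deg(\cN,\Fil_J)$ when $a(\sigma)/n\in J$. The numbers $a(\sigma)/n$ equidistribute in $(0,1)$ as $m\to\infty$, so the claim follows from \eqref{WA}.
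\end{proof}

\section{A zero estimate uniform in the prime power}\label{sec:Zero}

We need to know that a fixed vector is rarely in special position for the filtrations \eqref{Filtration}. The following estimate treats large $p$ and large $m$ together.

\begin{proposition}[The zero estimate]\label{Zero}
Let $y_1,\dots,y_r\in F[[\hbar]]$ be globally bounded and linearly independent. Let $\gamma_1,\dots,\gamma_r\in F^\times$ and $\delta>0$. Then there is a constant $q_2$ with the following property. Choose a prime power $p^m\geq q_2$, an embedding $F\subset\Qb_p$, an element $x\in\Z_p$, a nonzero vector $w\in\Qb_p^r$, and $u_i\in\Qb_p$ with $|u_i|^{p^m}=|\gamma_i|$. Then at most $\delta p^m$ integers $0\leq j<p^m$ satisfy $x+j\in\Z_p^\times$ and
\[ \sum_{i=1}^r w_i\,u_i^j\,y_i\Big(\frac{p^m}{x+j}\Big)=0. \]
\end{proposition}

\begin{proof}
Suppose there is a sequence of counterexamples with $p^m\to\infty$. We first pass to a limit in residue characteristic zero.

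By Szemer\'edi's theorem \cite{Sz}, the solution sets contain progressions $j_0+hj$, $0\leq j<L$, with $L\to\infty$ and $0<h<p^m$. Put $\epsilon=p^m/(x+j_0)$ and $z=h/(x+j_0)$. Replace $w_i$ by $w_iu_i^{j_0}$ and $u_i$ by $u_i^h$. For $0\leq j<L$, the element $1+jz$ is then a unit, and
\begin{equation}\label{Relation}
\sum_iw_i\,u_i^j\,y_i\Big(\frac{\epsilon}{1+jz}\Big)=0.
\end{equation}
In each counterexample, normalize the valuation by $\nu(p^m)=1$, and scale $w$ so that $\min\nu(w_i)=0$. Then $\nu(\epsilon)=1$ and $0\leq\nu(z)\leq1$. For each fixed $c\in F^\times$ we have $\nu(c)\to0$ along the sequence. Hence also $\nu(u_i)\to0$.

Take a nonprincipal ultraproduct of the valued fields $\Qb_p$. Form the subring of elements whose valuation has limit $>-\infty$, and divide by the ideal where the limit is $+\infty$. The result is a field $\mathbb K$, complete for a real valuation $\nu$. It contains $F$ as a trivially valued subfield, so its residue characteristic is zero. The $k$-th coefficient of $y_i$ has valuation at least $-(k+1)\nu(M)$ for a fixed integer $M$, and $\nu(M)\to0$. So the series in \eqref{Relation} converge uniformly along the sequence. Thus \eqref{Relation} holds in $\mathbb K$ for all $j\geq0$. In $\mathbb K$ we have $w\neq0$, $z\neq0$, $\nu(z)\geq0$ and $\nu(\epsilon)=1$, and all $u_i$ and $1+jz$ are units.

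Next we separate the residue classes of the $u_i$. Choose one representative $\xi$ for each class, and write $u_i=\xi e^{l_i}$ with $\nu(l_i)>0$. Let $\mathcal A=\mathbb K\langle T,(1+zT)^{-1}\rangle$. Summing over the $i$ in the class of $\xi$, put
\[ g_\xi=\sum_iw_i\,e^{l_iT}\,y_i\Big(\frac{\epsilon}{1+zT}\Big)\in\mathcal A. \]
Then $\sum_\xi\xi^jg_\xi(j)=0$ for all $j\geq0$. If some $g_\xi$ is nonzero, divide by a scalar realizing the largest Gauss norm and reduce. We get a nontrivial relation $\sum\bar\xi^j\bar g_\xi(j)=0$, with distinct $\bar\xi$ and rational functions $\bar g_\xi$. This is impossible, as the sequences $j^k\bar\xi^j$ are linearly independent in characteristic zero. So every $g_\xi$ vanishes.

Finally we separate the $l_i$. Let $\mathcal B\subset\mathbb K[[\hbar]]$ be the ring of series with bounded coefficients, and map it to $\mathcal A$ by $\hbar\mapsto\epsilon/(1+zT)$. This map is injective: a nonzero element of $\mathcal B$ has finitely many zeroes with $\nu(\hbar)\geq1$, whereas $\epsilon/(1+jz)$ takes infinitely many values. The derivation $\partial=\dd/\dd T$ acts on $\mathcal B$ as $-(z/\epsilon)\hbar^2\,\dd/\dd\hbar$, so it raises the order of vanishing at $\hbar=0$.

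The $y_i$ remain independent over $\mathbb K$, and $w\neq0$. So one of the equations $g_\xi=0$ gives a nonempty relation $\sum_le^{lT}Y_l=0$, with distinct $l$ and nonzero $Y_l\in\mathcal B$. Take such a relation with the fewest terms. It has at least two. Fix one index $l'$, and apply the operator $Y_{l'}\partial-(l'Y_{l'}+\partial Y_{l'})$. This removes the term $l'$, and the new coefficient of $e^{lT}$ is
\[ (l-l')Y_lY_{l'}+Y_{l'}\partial Y_l-Y_l\partial Y_{l'}. \]
For $l\neq l'$ this is nonzero, because the first summand has smaller order than the other two. We have found a shorter relation, which is a contradiction.
\end{proof}

\section{The monodromy group of a Kummer twist}

We bound the local group from below in \S\ref{ss:Lower}, and the global group from above in \S\ref{ss:Upper}. The two bounds meet in \S\ref{ss:Proof}.

\subsection{The lower bound}\label{ss:Lower}

For $k\leq N^2$, fix a decomposition $\cT_k=\bigoplus_i\cN_i$ as in Proposition~\ref{Positivity}, and enlarge $F$ so that these decompositions are defined over $F$. Put $W_i=W(\cN_i)$. Let $b_{i,J}$ be the smallest jump of $\Fil_J$ on $\cN_i$, and put $b_i=\sum_J|J|\,b_{i,J}$. Corollaries~\ref{TwoJumps} and~\ref{Mean} give
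\begin{equation}\label{Negative}
b_i\leq0\ \text{ for all $i$},\qquad b_i<0\ \text{ if }\dim W_i>1.
\end{equation}

\begin{construction}[A subgroup along which the exponent moves]\label{Sigma}
Call $p$ \emph{good} if it is odd and unramified in $F$, and all $c_i$ are units above $p$. We choose an element $g$ of the inertia group of $F_v$, and write $\beta_0\in\Z_p^\times$ for its cyclotomic character.
\begin{itemize}
\item If $p$ is good, we take $\beta_0$ to be a topological generator of $\Z_p^\times$, and put $e=0$.
\item For the finitely many other $p$, we take $g$ in the wild inertia group, with $\beta_0=1+p^e$ for some $e\geq2$ depending only on $F$ and $f$.
\end{itemize}
In both cases $\beta_0-1\in p^e\Z_p^\times$, and $g$ fixes all roots of order prime to $p$ of elements of $\Gamma$. Let $\Sigma$ be the closed subgroup generated by $g$.

The homomorphism $g(t)/t$ takes values in $\mu_{p^m}$. Choose $\eta:\Gamma\to\mu_{p^{m+e}}$ with $\eta^{\beta_0-1}=g(t)/t$. Then $t_0=t/\eta$ is fixed by $\Sigma$.

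Let $\sigma=\tau\sigma_0$ run through a coset $\Sigma\sigma_0$, and let $\beta$ be the cyclotomic character of $\tau$. Then
\[ a(\sigma)\equiv a(\sigma_0)\pmod{n'},\qquad a(\sigma)\equiv\beta a(\sigma_0)\pmod{p^m}. \]
Write $a(\sigma)=a_1+n'j$, where $0\leq a_1<n'$ is fixed and $0\leq j<p^m$. For good $p$, the index $j$ is uniformly distributed among those with $p\nmid a(\sigma)$. For the other primes and $m\geq e$, it is uniformly distributed in one class modulo $p^e$. So the possible $j$ have density bounded below, and $a(\sigma)/n$ equidistributes in $(0,1)$ as $p^m\to\infty$, uniformly in all choices.
\end{construction}

\begin{proposition}[Stable lines]\label{Lines}
If $p^m$ is large and $k\leq N^2$, then every $H$-stable line in $E_k$ is fixed by $G'$.
\end{proposition}

\begin{proof}
For each $i$ and $J$, choose a nonzero $F(s)$-rational linear form $\lambda$ on $\cN_i$ that kills $\Fil_J^{b_{i,J}+1}$. Extend it by zero on the other summands, and clear denominators with respect to the lattice given by $M_J$. Then $\Lambda_{i,J}=\lambda\circ I_J^{-1}$ is a linear form on $E_k$ that factors through $W_i$. Its values on an $F$-rational graded basis of $W_i$ are globally bounded series. They are linearly independent by Lemma~\ref{Independence}.

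Let $L\subset E_k$ be the line spanned by a vector $w$. Let $a=a(\sigma)$ and $a/n\in J$. By \eqref{Filtration}, we have $\deg_\sigma L\leq b_{i,J}$ unless
\begin{equation}\label{Special}
\Lambda_{i,J}(n/a)\big(t^{-a}\sigma(w)\big)=0.
\end{equation}

Fix a coset $\Sigma\sigma_0$, and an index $i$ for which $\sigma_0(w)$ has a nonzero component in $W_i$. Write $\sigma=\tau\sigma_0$. The coefficients of $\Lambda_{i,J}(n/a)$ lie in $F_v$. So applying $\tau^{-1}$ turns \eqref{Special} into
\[ \Lambda_{i,J}\Big(\frac{p^m}{x+j}\Big)\Big((t_0^{-n'})^j\cdot t_0^{-a_1}\eta^{-a/\beta}\sigma_0(w)\Big)=0,\qquad x=a_1/n'\in\Z_p. \]
The class of $a/\beta$ modulo $p^m$ is fixed, so $\eta^{-a/\beta}$ takes at most $p^e$ values, and $p^e$ is bounded. For each value, the equation has the form treated in Proposition~\ref{Zero}, because $|t_0(\gamma)^{-n'}|^{p^m}=|\gamma^{-1}|$.

It follows that \eqref{Special} holds on a part of the coset of relative measure $o(1)$. Here $o(1)$ tends to zero as $p^m\to\infty$, uniformly in $w$, $\sigma_0$, $\chi$ and $v$. The jumps are bounded and $a/n$ equidistributes. So the mean of $\deg_\sigma L$ over the coset is at most $b_i+o(1)$. By \eqref{Negative}, the mean over every coset is at most $o(1)$.

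Suppose that $w$ has a nonzero component in some $W_i$ of dimension $>1$. Then so does $\sigma_0(w)$ for all $\sigma_0\in\Gal(\Qb_p/F_v)$. This group is a union of cosets of $\Sigma$, and its measure is at least $1/[F:\Q]$. Therefore
\[ \int_{G_{\Q_p}}\deg_\sigma L\ \dd\sigma\leq\frac{b_i}{[F:\Q]}+o(1), \]
which is negative for large $p^m$. By \eqref{WA}, the line $L$ is not $H$-stable. So an $H$-stable line lies in the sum of the one-dimensional $W_i$, on which $G'$ acts trivially.
\end{proof}

\begin{corollary}\label{Derived}
If $p^m$ is large, then $G'\subset H$.
\end{corollary}

\begin{proof}
An $H$-stable subspace of $E_1=\mathfrak{gl}_N$ of dimension $k$ gives an $H$-stable line in $\bigwedge^kE_1\subset E_k$. So the subspace is $G'$-stable, by Proposition~\ref{Lines}. Let $\mathfrak h,\mathfrak g'\subset\mathfrak{sl}_N$ be the Lie algebras of $H$ and $G'$. We get $[\mathfrak g',\mathfrak h]\subset\mathfrak h$.

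Hence the connected group $H$ acts trivially on $(\mathfrak h+\mathfrak g')/\mathfrak h$. Every subspace between $\mathfrak h$ and $\mathfrak h+\mathfrak g'$ is then $H$-stable, and so $G'$-stable. Thus $G'$ acts on this quotient by scalars, and hence trivially. We conclude that $\mathfrak g'=[\mathfrak g',\mathfrak g']\subset\mathfrak h$.
\end{proof}

\begin{proposition}[Local invariants]\label{Invariants}
If $p^m$ is large, then $E_k^H\subset P_k$ for all $k$ simultaneously.
\end{proposition}

\begin{proof}
Take $p^m$ so large that $G'\subset H$ and that the numbers $a(\sigma)/n$ for $\sigma\in\Sigma$ meet every chamber. These conditions do not involve $k$. Decompose $\cT_k=\bigoplus\cN_i$ over $\Qb$ as in Proposition~\ref{Positivity}, and define $W_i$ and $b_{i,J}$ as before.

Since $G$ is connected and reductive, $R=E_k^{G'}$ is the sum of the one-dimensional $W_i$. Let $R_J\subset R$ be the sum of those with $b_{i,J}\geq0$. The space $R$ corresponds to the sum of all rank one submodules of $\cT_k$, and $R_J$ to the intersection of that sum with $\Fil^0_J$. So both are defined over $F$, and are stable under $\Sigma$. By Remark~\ref{Compatible}, we have $R\cap\Fil_\sigma^0=R_J$ whenever $a(\sigma)/n\in J$.

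Let $0\neq w\in E_k^H$, so that $w\in R$. It spans a trivial object, so $\sigma(w)\in\Fil^0_\sigma$ for all $\sigma$. Taking $\sigma\in\Sigma$ gives $w\in R_J$ for every $J$. Thus $w$ only has components in rank one summands with $b_{i,J}\geq0$ for all $J$. For such a summand, Corollary~\ref{Mean} forces $b_{i,J}=0$ for all $J$. It is then punctual by Proposition~\ref{Positivity}.
\end{proof}

\subsection{The upper bound}\label{ss:Upper}

\begin{proposition}[Global invariants]\label{Global}
Fix $k$. If $n$ is large, then an open subgroup of $\Gal(\Qb/F(\mu_n))$ fixes a subspace of $\End(V_\chi)^{\otimes k}$ of dimension $\dim P_k$.
\end{proposition}

\begin{proof}
Put $\mathcal K=Rf_{k*}\Qb_p(kd)[2kd]$ on $\mathbf G_{m,\Qb}$, where $f_k:U^{2k}\to\Gm$. Let $\mathcal Q={}^p\mathcal H^0\mathcal K$. Let $\mathcal L$ be the rank one Kummer sheaf on $\Gm$ with $V_\chi=H^d(U,f^*\mathcal L)$.

For large $n$, the sheaf $\mathcal L^\vee$ is not among the lisse constituents of the perverse cohomology of $\mathcal K$. The bound on $n$ does not depend on $p$, by comparison with the complex topology. The functor $H^0(\Gm,-\otimes\mathcal L)$ is then exact on the subquotients of $\mathcal Q$, and it kills the lisse ones. By the Leray spectral sequence, duality and the K\"unneth formula, it sends $\mathcal Q$ to $\End(V_\chi)^{\otimes k}$.

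Apply the Riemann--Hilbert correspondence to the proof of Proposition~\ref{Positivity}. It shows that $\mathcal Q$ is semisimple modulo lisse sheaves, and that its part with punctual support has total dimension $\dim P_k$. This part is canonical, so it is Galois stable. Let $B_\gamma$ be its stalk at $\gamma$. We obtain a Galois equivariant inclusion
\[ \bigoplus_\gamma B_\gamma\otimes\mathcal L_\gamma\subset\End(V_\chi)^{\otimes k}. \]
The action on $\mathcal L_\gamma$ has finite image, so it remains to prove the same for $B_\gamma$.

The vanishing cycle functor $\phi_\gamma$ is exact and kills lisse sheaves, so $B_\gamma\subset\phi_\gamma\mathcal Q$. Compute $\phi_\gamma\mathcal K$ on a relative compactification of $f_k$. Each critical point above $\gamma$ is isolated in the support of the vanishing cycles there, so it contributes a rank one direct summand of $\phi_\gamma\mathcal Q$. On this summand the Galois action is through a character of order at most two, by the theory of ordinary quadratic singularities \cite[Expos\'e XV, \S2.2]{SGA7}; this is where the twist by $kd$ is used. Finally, $\sum_\gamma\dim\phi_\gamma\mathcal Q$ is the Euler characteristic of $\mathcal Q$, which is $N^{2k}$. This is also the number of critical points of $f_k$, so there are no other summands.
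\end{proof}

\subsection{Proof of the main theorem}\label{ss:Proof}

Use the basis of $V_\chi$ from Construction~\ref{LocalGroup}. Let $H^{\mathrm{gl}}\subset\PGL_N$ be the identity component of the Zariski closure of the image of $\Gal(\Qb/F(\mu_n))$, so that $H\subset H^{\mathrm{gl}}$.

\begin{theorem}[The main theorem]\label{Main}
There is a constant $q_0$ such that $H=H^{\mathrm{gl}}=G_0$ whenever $p^m\geq q_0$. In that case $V_\chi$ is semisimple.
\end{theorem}

\begin{proof}
Tensoring with the identity embeds $P_k$ in $P_{k+1}$. By noetherianity, $G_0$ is therefore the pointwise stabilizer of $P_{k_0}$ for a single $k_0$. Choose $q_0\geq q_1$ so that Corollary~\ref{Derived} and Proposition~\ref{Invariants} hold, and so that Proposition~\ref{Global} holds for $k_0$. Then
\[ E_{k_0}^{H^{\mathrm{gl}}}\subset E_{k_0}^H\subset P_{k_0}, \]
and the first space has dimension at least $\dim P_{k_0}$. So all three are equal, and
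\[ G'\subset H\subset H^{\mathrm{gl}}\subset G_0\subset G. \]
Every closed subgroup between $G'$ and $G$ is reductive. Hence $H$ is the pointwise stabilizer of the spaces $E_k^H$. These lie in $P_k$ for all $k$, so $G_0\subset H$.

The connected monodromy group in $\mathrm{GL}(V_\chi)$ is an extension of $H^{\mathrm{gl}}$ by a group of scalars. So it is reductive, and $V_\chi$ is semisimple.
\end{proof}

Together with Proposition~\ref{Local} and the description of $H$ by inertia in Construction~\ref{LocalGroup}, this proves Theorem~\ref{MainIntro}.

\begin{corollary}[Lefschetz pencils]\label{Lefschetz}
Let $f$ come from a Lefschetz pencil with smooth members at $0,\infty$ and nonzero vanishing cycles. Assume that no ratio $c_i/c_j$ with $i\neq j$ is a root of unity.
\begin{enumerate}
\item If $p^m$ is large, then $V_\chi$ is irreducible on every open subgroup of the inertia group at $v$.
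\item Assume that these ratios are pairwise distinct modulo roots of unity. Then for all large $n$ and every prime $\ell$, the algebraic monodromy groups of the $\ell$-adic twists of order $n$ contain $\mathrm{SL}_N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vanishing cohomology of the pencil is absolutely irreducible, by the Picard--Lefschetz formula and the hard Lefschetz theorem. Its intermediate extension accounts for all $N$ vanishing cycles, so the Mellin transform of $f$ is simple.

Passing to $f^e$ as in Notation~\ref{Reductions} rescales $s$ and replaces $S$ by $S^e$. The $c_i^e$ are distinct, so the expansion of an $S^e$-stable subspace is a coordinate subspace. By \eqref{Shift}, it is also $S$-stable. Hence $\cM$ remains simple. By Schur's lemma and Corollary~\ref{Connected}, the group $G$ preserves no proper nonzero subspace of $\Qb^N$, and neither does $G'$. Theorem~\ref{Main} now gives (1).

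In case (2), the Lie algebra of $G$ is $\Gamma$-graded, so it is spanned by diagonal matrices and elementary matrices $e_{ij}$. If it contains $e_{ij}$ and $e_{jk}$ with $i\neq k$, then it contains $e_{ik}$. So it contains every $e_{ij}$, since otherwise it would preserve a proper coordinate subspace. Hence $G=G_0=\PGL_N$. For large $n$, the claim therefore holds for some prime $p\mid n$.

By the trace formula, the twists by a given character form a compatible system over $\Q(\mu_n)$. The semisimple rank of the monodromy group of their semisimplifications is independent of the coefficient prime \cite[Theorem 3.19 and Remark 3.22]{Hui}. It is thus always $N-1$. The only connected semisimple subgroup of $\mathrm{GL}_N$ of this rank is $\mathrm{SL}_N$. So each semisimplification is irreducible and equals the representation itself, which proves (2).
\end{proof}

\end{document}
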